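\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DQ}{\mathcal{D}_\infty(Q)}
\newcommand{\sli}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\modu}{mod}

\title{A maximum principle for Gepner points of Dynkin quivers}
\author{Claude}
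\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Qiu's theorem that, on the derived category of a
Dynkin quiver with Coxeter number $h$, the global dimension of a stability
condition is at least $1-2/h$, with equality on a single $\CC$-orbit, which is
also the solution set of the Gepner equation $\tau(\sigma)=(-2/h)\cdot\sigma$.
Existence and uniqueness both come from the mesh relation. Its imaginary part
gives a maximum principle, and its real part is the eigenvector equation for
the Perron--Frobenius vector of the diagram. We use neither matrix
factorizations nor the shapes of the Dynkin diagrams. We also recover the range
of the global dimension for every connected acyclic quiver.

\vskip .3cm
\noindent{\it Key words:} global dimension, Gepner point, mesh relation,
Perron--Frobenius vector
\end{abstract}
\maketitle

\section{Introduction}

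\subsection{Global dimension and the Gepner equation}
Ikeda--Qiu \cite{IQ} attach to a Bridgeland stability condition
$\sigma=(Z,\sli)$ the number
\[
  \gldim\sigma=\sup\{\phi_2-\phi_1\mid\Hom(\sli(\phi_1),\sli(\phi_2))\ne0\}.
\]
Let $\DQ=\D^b(\kk Q)$ for a Dynkin quiver $Q$ with Coxeter number $h$, and let
$\tau$ be the Auslander--Reiten functor. The main theorem of Qiu's paper
\cite[Thm.~4.7]{Q} says that
\begin{itemize}
\item the minimum of $\gldim$ on $\Stab\DQ$ is $1-2/h$;
\item the minimum is attained on exactly one $\CC$-orbit $\CC\cdot\sigma_G$;
\item this orbit is the set of solutions of the Gepner equation
\begin{equation}\label{eq:G}
  \tau(\sigma)=\Big(-\frac2h\Big)\cdot\sigma .
\end{equation}
\end{itemize}
The purpose of this note is to prove all three statements, including the
existence of $\sigma_G$, from classical facts on Dynkin quivers.

\subsection{Earlier work}
The proof in \cite{Q} takes $\sigma_G$ from Kajiura--Saito--Takahashi
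\cite{KST}, who construct it on a category of graded matrix factorizations with
the help of explicit tables for each type. Type $A$ goes back to Takahashi
\cite{Ta}, and the general study of Gepner equations to Toda \cite{To}. For
uniqueness, Qiu first shows that $\tau$ translates the phases of a minimizer by
$-2/h$. He then compares masses and phases at a leaf of the diagram, in three
cases, and propagates the result along each branch to the trivalent vertex.
Kikuta--Ouchi--Takahashi \cite[\S4]{KOT} extend the lower bound, and its link
with the Gepner equation, to fractional Calabi--Yau categories. Chang--Qiu
\cite[\S6]{CQ} compute $\sigma_G$ directly in $\DQ$ and fold it to species.

The formula we use for the central charge of $\sigma_G$ is not new. Hille
observed that this central charge is the projection of the root system to the
Coxeter plane (see \cite[\S1.4]{QZ}). The description of that plane by a
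Perron--Frobenius vector is classical \cite{St}, and is familiar from affine
Toda theory (cf.\ \cite{BS}). In type $A$, the same weights are used by
Aravena--Liu--Tevelev \cite{ALT}.

\subsection{A maximum principle}
We keep the first step of Qiu's argument: for a minimizer, the phases differ from
those of $\sigma_G$ by a constant $c_i$ on the $\tau$-orbit of each vertex $i$.
Instead of starting from a leaf, we then choose a vertex where $c_i$ is
\emph{largest}. At such a vertex the imaginary part of the mesh relation has a
sign. This one inequality shows both that the mass is constant on the orbit and
that $c_j=c_i$ at every neighbour $j$. The real part of the same relation then
says that the masses form a Perron--Frobenius vector. Read backwards, this last
computation constructs $\sigma_G$.

Thus one identity replaces the three cases, the induction along branches and the
appeal to \cite{KST}. To our knowledge this argument has not appeared before.

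\subsection{Contents}
Section~\ref{sec:pre} lists the standard facts that we quote.
Section~\ref{sec:gldim} proves two short lemmas on $\gldim$, and
Section~\ref{sec:Dynkin} proves the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:range}, which is not needed for that theorem, recovers the
range of $\gldim$ found in \cite[Thms.~4.8 and 5.2]{Q}.

\section{Preliminaries}\label{sec:pre}

\subsection{Bridgeland stability conditions}
A stability condition \cite{B} on a triangulated category $\D$ is a pair
$\sigma=(Z,\sli)$, where $Z\colon K(\D)\to\CC$ is a homomorphism and
$\sli(\phi)$, $\phi\in\RR$, are full additive subcategories such that
\begin{itemize}
\item[(a)] $Z(E)\in\RR_{>0}\,e^{\ii\pi\phi}$ for $0\ne E\in\sli(\phi)$;
\item[(b)] $\sli(\phi+1)=\sli(\phi)[1]$;
\item[(c)] $\Hom(\sli(\phi_1),\sli(\phi_2))=0$ for $\phi_1>\phi_2$;
\item[(d)] each nonzero object has a finite filtration by triangles, its
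HN-filtration, whose factors lie in $\sli(\phi_1),\dots,\sli(\phi_l)$ with
$\phi_1>\dots>\phi_l$.
\end{itemize}
A nonzero $E\in\sli(\phi)$ is \emph{semistable}, of \emph{phase}
$\phi_\sigma(E)=\phi$ and \emph{mass} $|Z(E)|$. We also require the support
property: $\|[E]\|/|Z(E)|$ is bounded on semistable objects, for a norm on
$K(\D)\otimes\RR$. Each $\sli(\phi)$ is abelian and closed under direct
summands, and its simple objects are called \emph{stable}.

The groups $\CC$ and $\Aut\D$ act on the set $\Stab\D$ of stability conditions by
\[
  s\cdot\sigma=\big(e^{-\ii\pi s}Z,\ \phi\mapsto\sli(\phi+\operatorname{Re}s)\big),
  \qquad
  \Phi(\sigma)=\big(Z\circ\Phi^{-1},\ \Phi(\sli)\big).
\]
These actions commute and preserve $\gldim$. Equation \eqref{eq:G} reads
\begin{equation}\label{eq:G2}
  Z\circ\tau^{-1}=e^{2\pi\ii/h}Z,\qquad \tau\sli(\phi)=\sli(\phi-2/h).
\end{equation}

\subsection{Derived categories of quivers}
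Throughout, $\kk$ is a field and $Q$ is a finite connected acyclic quiver. We
use the following from \cite[I.4--I.5]{H} and \cite[\S I.2]{RV}. Every object of
$\DQ$ is a finite direct sum of shifted indecomposable modules, and
$\Hom(M,N[n])=0$ for modules $M,N$ and $n\ne0,1$. Every indecomposable $X$ ends
an Auslander--Reiten triangle $\tau X\to E\to X\to\tau X[1]$, whose last map is
nonzero. Serre duality takes the form $\Hom(E,F)^*\cong\Hom(F,\tau E[1])$.

\subsection{Dynkin quivers}
Let $Q$ be Dynkin, and write $i\sim j$ for adjacent vertices. Up to triangle
equivalence $\DQ$ does not depend on the orientation, so we may assume that each
vertex is a sink or a source. Put $\epsilon(i)=0$ if the simple module at $i$ is
projective, and $\epsilon(i)=1$ otherwise.

By Happel's theorem \cite[I.5.6]{H}, the indecomposables of $\DQ$ form the mesh
category of $\ZZ Q$. Hence they can be listed as
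\[
  X_{i,p}\qquad(i\in Q_0,\ p\in\ZZ,\ p\equiv\epsilon(i)\bmod 2)
\]
so that (D1) and (D2) below hold. We call $p$ the \emph{level} of $X_{i,p}$.
\begin{itemize}
\item[(D1)] We have $\tau X_{i,p+1}=X_{i,p-1}$, with Auslander--Reiten triangle
\[
  X_{i,p-1}\to\bigoplus_{j\sim i}X_{j,p}\to X_{i,p+1}\to X_{i,p-1}[1],
\]
in which each map $X_{i,p-1}\to X_{j,p}$ is nonzero. The objects of levels $0$
and $1$ are the indecomposable projectives, so they give a basis of $K(\DQ)$.
\item[(D2)] If there is a nonzero non-invertible map $X_{i,p}\to X_{j,q}$, then
$p<q$.
\end{itemize}
The Coxeter number $h\ge2$ enters through two further classical facts.
\begin{itemize}
\item[(D3)] $X_{i,p}[2]\cong X_{i,p+2h}$, that is, $\tau^{-h}=[2]$ on objects
(\cite{MY}, \cite[8.3]{K}). It follows that $[1]$ raises every level by $h$.
Indeed, $[1]$ preserves irreducible maps and commutes with $\tau$, so it changes
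all levels by the same amount.
\item[(D4)] The largest eigenvalue of the adjacency matrix of the diagram is
$2\cos(\pi/h)$ \cite[\S3.1.1]{BH}. By the Perron--Frobenius theorem
\cite[\S2.2]{BH}, the solutions of
\begin{equation}\label{eq:PF}
  2\cos(\pi/h)\,v_i=\sum_{j\sim i}v_j\qquad(i\in Q_0)
\end{equation}
are the multiples of one vector $v$ with all $v_i>0$. We fix such a $v$.
\end{itemize}
By (D1), every homomorphism $Z\colon K(\DQ)\to\CC$ satisfies the
\emph{mesh relation}
\begin{equation}\label{eq:mesh}
  Z(X_{i,p-1})+Z(X_{i,p+1})=\sum_{j\sim i}Z(X_{j,p}).
\end{equation}

\section{Global dimension functions}\label{sec:gldim}
Here $Q$ need not be Dynkin, and $\sigma=(Z,\sli)\in\Stab\DQ$. The arguments for
both lemmas are those of \cite[\S3]{Q}, and we give them in full.

\begin{lemma}\label{lem:ss}
If $\gldim\sigma\le1$, then every indecomposable $X$ is semistable and
\[
  \phi_\sigma(X)-\phi_\sigma(\tau X)\ge1-\gldim\sigma .
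\]
\end{lemma}
\begin{proof}
Take the triangle $A\to X\to B\to A[1]$, where $A$ is the first HN factor of $X$
and $B$ is an iterated extension of the others. The phase of $A[1]$ exceeds that
of each other factor by more than $1$, so $\Hom(B,A[1])=0$. Hence the triangle
splits, and $X\cong A$ is semistable. The inequality follows from
$\Hom(X,\tau X[1])\ne0$.
\end{proof}

\begin{lemma}\label{lem:Serre}
If $\tau\sli(\phi)=\sli(\phi-a)$ for all $\phi$, then $\gldim\sigma\le1-a$.
\end{lemma}
\begin{proof}
Let $E\in\sli(\phi_1)$ and $F\in\sli(\phi_2)$ with $\Hom(E,F)\ne0$. Serre duality
gives a nonzero map from $F$ to $\tau E[1]\in\sli(\phi_1+1-a)$. So
$\phi_2\le\phi_1+1-a$.
\end{proof}

\section{Global dimension for Dynkin quivers}\label{sec:Dynkin}
In this section $Q$ is Dynkin and $\theta=\pi/h\in(0,\pi/2]$.

\subsection{Existence}

\begin{proposition}\label{pp:exist}
There is a solution $\sigma_G=(Z_G,\sli_G)\in\Stab\DQ$ of \eqref{eq:G} with
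\[
  Z_G(X_{i,p})=v_i\,e^{\ii p\theta},\qquad X_{i,p}\in\sli_G(p/h).
\]
\end{proposition}
\begin{proof}
Define $Z_G$ by this formula on the basis given by levels $0$ and $1$. By
\eqref{eq:PF}, the numbers $v_ie^{\ii p\theta}$ satisfy the recursion
\eqref{eq:mesh}, so the formula holds at all levels.

Let $\sli_G(\phi)$ consist of the direct sums of indecomposables of level
$h\phi$. Then (a) holds as $v_i>0$, (b) is (D3), and (c) follows from (D2). For
(d), sort the summands of an object by decreasing level. The support property
holds because mass is additive on each $\sli_G(\phi)$ and there are finitely many
indecomposables up to shift. Finally $\tau$ lowers levels by $2$, which gives
\eqref{eq:G2}.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{pp:unique}
If $\gldim\sigma\le1-2/h$, then $\sigma\in\CC\cdot\sigma_G$.
\end{proposition}
\begin{proof}
Let $\sigma=(Z,\sli)$. By Lemma~\ref{lem:ss} every $X_{i,p}$ is semistable. Write
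$m_{i,p}>0$ for its mass and $p/h+c_{i,p}$ for its phase. By (D3), both $m_{i,p}$
and $c_{i,p}$ are periodic in $p$. Lemma~\ref{lem:ss} also gives
$c_{i,p+1}\ge c_{i,p-1}$. A monotone periodic sequence is constant, so
$c_{i,p}=c_i$ depends only on $i$.

Dividing \eqref{eq:mesh} by $e^{\ii(p\theta+\pi c_i)}$, we get
\begin{equation}\label{eq:key}
  m_{i,p-1}\,e^{-\ii\theta}+m_{i,p+1}\,e^{\ii\theta}
  =\sum_{j\sim i}m_{j,p}\,e^{\ii\pi(c_j-c_i)} .
\end{equation}
Choose $i$ with $c_i$ maximal. For $j\sim i$, the nonzero map
$X_{i,p-1}\to X_{j,p}$ gives $c_i-1/h\le c_j$, so that
$-\theta\le\pi(c_j-c_i)\le0$. The imaginary part of \eqref{eq:key} is therefore
\begin{equation}\label{eq:Im}
  (m_{i,p+1}-m_{i,p-1})\sin\theta
  =\sum_{j\sim i}m_{j,p}\sin\big(\pi(c_j-c_i)\big)\le0 .
\end{equation}
So $m_{i,p}$ is also monotone and periodic in $p$, hence equal to a constant
$m_i$. Then every term of the sum in \eqref{eq:Im} vanishes, which means that
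$c_j=c_i$ for all $j\sim i$.

Thus the neighbours of a maximal vertex are maximal. As $Q$ is connected, all
$c_i$ equal one number $c$, and $m_{i,p}=m_i$ for all $i$. Now \eqref{eq:key}
says that $(m_i)$ solves \eqref{eq:PF}, so $m_i=rv_i$ for some $r>0$. Hence
$Z=re^{\ii\pi c}Z_G$ and $\sli(\phi)=\sli_G(\phi-c)$. In other words,
$\sigma=s\cdot\sigma_G$ with $s=-c+\ii(\log r)/\pi$.
\end{proof}

\begin{theorem}[{\cite[Thm.~4.7]{Q}}]\label{thm:main}
Let $Q$ be a Dynkin quiver. The minimum of $\gldim$ on $\Stab\DQ$ is $1-2/h$, and
the following are equivalent for $\sigma\in\Stab\DQ$:
\begin{enumerate}
\item $\sigma\in\CC\cdot\sigma_G$;
\item $\tau(\sigma)=(-2/h)\cdot\sigma$;
\item $\gldim\sigma=1-2/h$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:Serre} gives $\gldim\sigma_G\le1-2/h$, and then
Lemma~\ref{lem:ss} gives $2/h\ge1-\gldim\sigma_G$. So $\gldim=1-2/h$ on
$\CC\cdot\sigma_G$. By Proposition~\ref{pp:unique}, $\gldim>1-2/h$ everywhere
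else. This proves the first claim and (1)$\Leftrightarrow$(3).
Proposition~\ref{pp:exist} gives (1)$\Rightarrow$(2), since the two actions
commute. Lemma~\ref{lem:Serre} and Proposition~\ref{pp:unique} give
(2)$\Rightarrow$(1).
\end{proof}

\begin{remark}
The stability condition of \cite{KST} solves \eqref{eq:G}, so it agrees with our
$\sigma_G$ up to the $\CC$-action. Moreover every indecomposable is
$\sigma_G$-stable: by (D2), a nonzero map between indecomposables of
$\sli_G(\phi)$ is invertible.
\end{remark}

\section{Range of $\gldim$ in the hereditary case}\label{sec:range}
We now let $Q$ be any connected acyclic quiver with at least two vertices. For
$Q=A_1$ the function $\gldim$ is identically $0$, so this case has to be left out
of the statement about the range.

\begin{lemma}\label{lem:bound}
For each $\sigma\in\Stab\DQ$ there is $L>0$ such that
$|\phi_\sigma(M[n])-n|\le L$ whenever a shifted module $M[n]$ is semistable.
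Consequently $\gldim\sigma\le2L+1<+\infty$.
\end{lemma}
\begin{proof}
Choose $L$ so that the HN factors of the finitely many simple modules have phases
in $[-L,L]$. This property is closed under extensions, so it holds for all
modules. A nonzero map between semistable objects has a nonzero component
$M[n]\to N[n']$ between indecomposable summands, and then $n'\le n+1$.
\end{proof}

The next construction is a simple instance of gluing \cite{CP}. See also
\cite{WZ} for the unboundedness of $\gldim$ along semiorthogonal decompositions.

\begin{lemma}\label{lem:large}
Every real $d\ge1$ is a value of $\gldim$ on $\Stab\DQ$.
\end{lemma}
\begin{proof}
For $d=1$, take $\sli(0)=\modu\kk Q$ and let $Z$ be the dimension on modules.
Then $\gldim$ is the global dimension of $\kk Q$, which is $1$.

Let $d>1$. Choose a simple projective module $S$, and let $\mathcal{B}$ be the
category of modules not having $S$ as a composition factor. Put
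$Z(S)=e^{\ii\pi(d-1)}$, and $Z(S')=1$ for the other simples $S'$. Give
$\mathcal{B}[n]$ the phase $n$ and $S[n]$ the phase $n+d-1$, and let $\sli(\phi)$
consist of the direct sums of such objects of phase $\phi$. Then (a) and (b)
hold. So does the support property, since the mass of a semistable object is the
total dimension of its cohomology.

Each module is an extension of an object of $\mathcal{B}$ by a submodule
$S^{\oplus r}$. Taking shifts and direct sums gives (d). Next,
$\Hom(S,\mathcal{B}[n])=0$ for all $n$, and $\Hom(\mathcal{B},S[n])=0$ for
$n\ne1$. Also $\Ext^1(\mathcal{B},S)\ne0$, because $S$ is projective and its
vertex meets an arrow. So nonzero maps between the generating objects raise the
phase by $0$, $1$ or $d$, and $d$ occurs. This proves (c) and
$\gldim(Z,\sli)=d$.
\end{proof}

\begin{theorem}[{\cite[Thms.~4.8 and 5.2]{Q}}]\label{thm:range}
The range of $\gldim$ on $\Aut\backslash\Stab\DQ/\CC$ is $[1-2/h,+\infty)$ if $Q$
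is Dynkin, and $[1,+\infty)$ otherwise.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:bound} and \ref{lem:large}, only the values below $1$ remain
to be determined.

Suppose that $Q$ is not Dynkin, and let $P$ be an indecomposable projective. Then
$\tau^{-n}P$ is a module for all $n\ge0$ \cite[I.5.5]{H}. If $\gldim\sigma<1$,
Lemma~\ref{lem:ss} shows that these modules are semistable with phases tending to
$+\infty$. This contradicts Lemma~\ref{lem:bound}. (This is an elementary form of
the Serre dimension bound \cite[Thm.~4.2]{KOT}.)

Suppose that $Q$ is Dynkin, so that $h\ge3$. By Theorem~\ref{thm:main} it suffices
to realize every value in $[1-2/h,1)$. For $0<t\le1$ let
$T_t(x+\ii y)=x+\ii ty$. Let $f_t\colon\RR\to\RR$ be the increasing homeomorphism
with $f_t(0)=0$ and $T_t(e^{\ii\pi\phi})\in\RR_{>0}\,e^{\ii\pi f_t(\phi)}$. It
depends continuously on $t$ and satisfies $f_t(\phi+1)=f_t(\phi)+1$. Giving
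$X_{i,p}$ the phase $f_t(p/h)$ defines a stability condition $\sigma_t$ with
central charge $T_t\circ Z_G$ and the same semistable objects as $\sigma_G$
\cite[Lem.~8.2]{B}.

By Serre duality and (D2), the highest level that receives a nonzero map from an
indecomposable $X$ of level $p$ is that of $\tau X[1]$, namely $p+h-2$. Every
integer occurs as a level, so
\[
  \gldim\sigma_t=1-\min_{0\le p<h}
  \Big(f_t\Big(\frac{p+1}h\Big)-f_t\Big(\frac{p-1}h\Big)\Big).
\]
This is continuous in $t$ and equals $1-2/h$ at $t=1$. All terms of the minimum
are positive, and the term $p=0$ is $\frac2\pi\arctan(t\tan(\pi/h))$. Hence
$\gldim\sigma_t\to1$ as $t\to0$, and the intermediate value theorem finishes the
proof.
\end{proof}

\end{document}
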